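\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Isom}{Isom}
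\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Products of two involutions]{Real elements and products of two involutions in semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every automorphism of a real semisimple Lie algebra is shown to be a product of two involutions, and so is every isometry of a simply connected Riemannian symmetric space. In the group of real points of an adjoint semisimple group, every element conjugate to its inverse is shown to be a product of two involutions. The same holds in all connected simple Lie groups with trivial center except ${\rm PSL}_{4m+2}(\R)$, $m\geq 1$, where the elements for which it fails are determined. The main tool is that every conjugacy class of a real reductive group contains an element inverted by the real Chevalley involution.
\end{abstract}

\maketitle
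\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and earlier work}
An element of a group is called \emph{real}, or reversible, if it is conjugate to its inverse. It is \emph{strongly real} if the conjugating element can be chosen to be an involution, or equivalently, if it is a product of two involutions. Here the identity counts as an involution. Two basic problems are to find the groups in which all elements are strongly real, and the groups in which the two notions agree; see the book \cite{OS} for their history.

For Lie groups these problems have mostly been studied one family at a time, through canonical forms. M.~Wonenburger \cite{Wo} proved that all elements of an orthogonal group, and all real elements of a general linear group, are strongly real; see also D.~\v Z.~Djokovi\'c \cite{Dj}. Other classical groups and some of their extensions are considered in \cite{Go, KT, MVW, LST}. Isometries of the real, complex and quaternionic hyperbolic spaces are studied in \cite{BM, FZ, GP, BG}. Unipotent and nilpotent elements in the classical real forms are the subject of the more recent works \cite{GM, NP}.

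Less is known outside the classical groups. A.~Singh and M.~Thakur \cite{ST} proved that real elements are strongly real in groups of type $G_2$. They also proved this for \emph{strongly regular} elements of adjoint groups over perfect fields, provided that $-1$ lies in the Weyl group. J.~Adams \cite{Ad} constructed an involution of every real reductive group which sends each \emph{semisimple} element to a conjugate of its inverse. We know of no earlier result that decides the second problem for arbitrary elements in all the real forms, or the first problem for the isometry groups of all simply connected symmetric spaces.

\subsection{The results}
We first prove that every conjugacy class of a real reductive algebraic group contains an element which the involution of Adams sends to its inverse; see Theorems \ref{orbit} and \ref{class}. For complex Lie algebras this is a theorem of L.~V.~Antonyan \cite{An}, and for complex groups G.~Lusztig \cite{Lu} showed that the Chevalley involution inverts every class. Corollary \ref{all} determines the real reductive groups in which every element is real, or strongly real.

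Next we consider arbitrary automorphisms, inner or not. Theorem \ref{aut} says that every element of $\Aut(\fg)$ is strongly real, for every real semisimple Lie algebra $\fg$. Theorem \ref{isom} says that every isometry of a simply connected Riemannian symmetric space is a product of two involutive isometries.

Finally, the second problem is solved for adjoint groups. By Theorem \ref{algebraic}, real elements of $\GG(\R)$ are strongly real for every adjoint semisimple group $\GG$ over $\R$. By Theorem \ref{connected}, the same holds in a connected simple Lie group with trivial center if and only if the group is not ${\rm PSL}_{4m+2}(\R)$ with $m\geq1$. The exceptional elements are listed in Theorem \ref{sl}. We do not solve the second problem for groups with non-trivial center, where the two notions already differ in ${\rm SL}_2(\R)$.

\subsection{The difficulties and our strategy}
An involution that inverts the semisimple part of an element need not invert its unipotent part. A correction may lie in the wrong component of the centralizer, and it may destroy the property of being an involution. We avoid corrections by asking for more at the outset: the involution should invert the elliptic part and also restrict to a Chevalley involution on its centralizer. By Theorem \ref{orbit}, the remaining part can then be inverted by a conjugation, which preserves the order. What is left is a question about at most three commuting elements of a maximal compact subgroup, one of them being the Cartan involution. No classification of orbits in the exceptional groups is needed.

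\subsection{Organization of the paper}
Section \ref{sec-notation} collects the known facts that will be used. Section \ref{sec-chevalley} concerns Chevalley involutions. Automorphisms and isometries are treated in Section \ref{sec-aut}, and real elements of adjoint groups in Section \ref{sec-real}. The Appendix contains a lemma on orthogonal matrices.

\section{Notation and background}\label{sec-notation}

We say that $a$ \emph{inverts} $x$ if $axa^{-1}=x^{-1}$, and that it inverts a set if it inverts each element of the set. The identity component of a group $G$ is denoted by $G^\circ$, and fixed points are indicated by a superscript. For an involution $\tau$ of a Lie algebra $\fg$, its $(-1)$-eigenspace is $\fg^{-\tau}$. If $\fg$ is real semisimple and $\GG$ is its adjoint algebraic group, then
$$\Int(\fg)\,=\,\GG(\R)^\circ\,\subset\,\GG(\R)\,=\,\Aut(\fg)\cap\Int(\fg_\C)\,\subset\,\Aut(\fg).$$
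A simple real Lie algebra is either absolutely simple or complex.

\subsection{Jordan and Cartan decompositions}
Let $\fg$ be real semisimple. An automorphism is \emph{elliptic} if it lies in a compact subgroup. By the real Jordan decomposition \cite[Ch.~IX, \S7]{He}, each $x\in\Aut(\fg)$ is uniquely of the form $x=k\exp(\ad X)$, where $k$ is elliptic, $X\in\fg^k$, and the eigenvalues of $\ad X$ are real. We call $k$ the \emph{elliptic part} of $x$. By uniqueness, for $a\in\Aut(\fg)$,
\begin{equation}\label{jordan}
axa^{-1}=x^{\pm1}\quad\Longleftrightarrow\quad aka^{-1}=k^{\pm1}\ \text{ and }\ aX=\pm X .
\end{equation}
There is a similar decomposition $x=k\exp X$ in the real general linear and orthogonal groups.

Let $\theta$ be a Cartan involution, with $\fg=\fk\oplus\fp$, and let $\fu:=\fk\oplus i\fp$ be the compact form. The centralizer $K$ of $\theta$ in $\Aut(\fg)$ is a maximal compact subgroup, and $\Aut(\fg)=K\exp(\ad\fp)$. We identify $K$ with the centralizer of $\theta$ in $\Aut(\fu)$. Finitely many commuting elliptic automorphisms lie in $K$ for a suitable $\theta$.

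A Cartan subalgebra of a real reductive Lie algebra is \emph{fundamental} if it has no real roots. For $A\subset K$ the algebra $\fg^A$ is reductive, and the centralizer in $\fg^A$ of a maximal abelian subspace of $\fk^A$ is a $\theta$-stable fundamental Cartan subalgebra of $\fg^A$; see \cite[Ch.~VI, \S\S6--7]{Kn}.

\subsection{Normal triples}
Let $\sigma$ be the conjugation of $\fg_\C$ with respect to $\fg$, and let $K_\C\subset\Int(\fg_\C)$ be the connected subgroup with Lie algebra $\fk_\C$. An $\mathfrak{sl}_2$-triple $(H,E,F)$ is \emph{normal} if $H\in\fk_\C$ and $E,F\in\fp_\C$. Call it \emph{adapted} if in addition $\sigma E=F$; then $\sigma H=-H$. The first statement below is part of the Kostant--Sekiguchi correspondence.

\begin{theorem}[{\cite[\S1]{Se}; for (1) see also \cite[\S9.5]{CM}}]\label{sek}\mbox{}
\begin{enumerate}
\item Let $\mathcal O\neq\{0\}$ be a nilpotent $\Int(\fg)$-orbit in $\fg$. There is an adapted triple $(H,E,F)$ such that $\mathcal O$ meets the span of every adapted triple $(H',E',F')$ with $E'\in K_\C E$.
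\item Let $\fg'$ be a $\theta$-stable real form of $\fg_\C$, with a Cartan involution $\theta'$ commuting with $\theta$. Every normal triple in $\fg'$ is conjugate, under the connected group with Lie algebra $\fg'\cap\fk_\C$, to one satisfying $\theta'E=-F$.
\end{enumerate}
\end{theorem}

\subsection{Automorphisms of compact Lie algebras}
We will use the theorem that an automorphism of a simply connected compact Lie group has a connected fixed point group. The same holds for semisimple automorphisms of simply connected complex semisimple groups; see \cite[\S8]{St}.

\begin{lemma}\label{compact}
Let $\fu$ be a compact simple Lie algebra and $k\in\Aut(\fu)$. Let $\fs$ be a maximal abelian subspace of $\fu^k$, with centralizer $\fc$ in $\fu$.
\begin{enumerate}
\item Some involution $\tau\in\Aut(\fu)$ inverts $k$ and equals $-1$ on $\fc^{k^2}$, in particular on $\fs$.
\item Suppose that $\fu$ has type $E_6$ and $k$ is outer, or that the image of $k$ in $\Out(\fu)$ has order three. Then $\Int(\fu)^k$ and $\Int(\fu_\C)^k$ are connected.
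\end{enumerate}
\end{lemma}\begin{proof}
It is classical that $\fc$ is a Cartan subalgebra and that $k$ preserves a basis of its roots. Thus $k=\exp(\ad H)\delta$, where $H\in\fc$ and $\delta$ is a diagram automorphism for some pinning. As $\fc=\fs\oplus(1-\delta)\fc$, we can change the pinning so that $H\in\fs$. The involution $\omega$ given by $X_{\pm\alpha}\mapsto-X_{\mp\alpha}$ for the simple roots $\alpha$ commutes with the diagram automorphisms. If $\delta^2=1$, take $\tau=\omega$. Otherwise $\delta$ is a triality; take $\tau=\omega\varepsilon$, with $\varepsilon$ a diagram automorphism of order two. Here $\varepsilon$ inverts $\delta$ and fixes $\fc^{k^2}=\fs$ pointwise. This proves (1).

In (2), the center of the simply connected group is either $\Z/3$ with $k$ acting by inversion, or $(\Z/2)^2$ with $k$ acting with order three. So $c\mapsto k(c)c^{-1}$ is a bijection of the center. Hence every fixed point in the adjoint group lifts to a fixed point in the simply connected group.
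\end{proof}

\section{Conjugacy classes and Chevalley involutions}\label{sec-chevalley}

Let $\fg$ be a real reductive Lie algebra. An automorphism which equals $-1$ on a Cartan subalgebra is an involution, as one sees by applying it to the relations $[X_\alpha,X_{-\alpha}]=H_\alpha$. We call it a \emph{Chevalley involution} if that Cartan subalgebra can be chosen to be fundamental. The same name is used for an $\R$-automorphism of a connected reductive group over $\R$ whose differential is of this kind. Such involutions always exist \cite{Ad}.

\begin{lemma}\label{commute}
Let $\fg$ be semisimple, and let $\tau\in\Aut(\fg)$ equal $-1$ on a $\theta$-stable Cartan subalgebra $\fh$. Then a conjugate of $\tau$ under $\exp(\ad\fh)$ commutes with $\theta$.
\end{lemma}

\begin{proof}
Write $\tau=\kappa\exp(\ad P)$ with $\kappa\in K$ and $P\in\fp$. Then $\tau^{-1}\theta\tau\theta=\exp(-2\ad P)$ fixes $\fh$ pointwise, so $P\in\fh$. As $\tau P=-P$, conjugation by $\exp(\frac12\ad P)$ takes $\tau$ to $\kappa$.
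\end{proof}

The proof of the next lemma is the Cayley transform argument of Adams.

\begin{lemma}[{cf.~\cite{Ad}}]\label{cartan}
Let $\tau$ be a Chevalley involution of $\fg$. Every Cartan subalgebra $\fh'$ of $\fg$ is $\Int(\fg)$-conjugate to one contained in $\fg^{-\tau}$.
\end{lemma}

\begin{proof}
We may assume that $\fg$ is semisimple, and we use induction on the dimension of the split part of $\fh'$. All fundamental Cartan subalgebras are conjugate, so suppose that $\fh'$ has a real root. By \cite[Ch.~VI, \S7]{Kn} there are a Cartan subalgebra $\fh$ with smaller split part, an imaginary root $\alpha$ of $\fh$, and a non-zero vector $Z$ in the plane $\Pi:=(\fg_\alpha+\fg_{-\alpha})\cap\fg$, such that $\fh'=\ker\alpha\oplus\R Z$. By induction we may assume that $\fh\subset\fg^{-\tau}$.

The group $\exp(\ad\fh)$ fixes $\ker\alpha$ pointwise and induces all the rotations of $\Pi$. The involution $\tau$ preserves $\Pi$ and inverts these rotations, so it acts on $\Pi$ as a reflection. A suitable rotation therefore moves $Z$ into $\fg^{-\tau}$.
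\end{proof}

\begin{proposition}\label{nilpotent}
Let $\tau$ be a Chevalley involution of $\fg$. Every nilpotent $\Int(\fg)$-orbit $\mathcal O\subset[\fg,\fg]$ meets $\fg^{-\tau}$.
\end{proposition}

\begin{proof}
We may assume that $\fg$ is semisimple and $\mathcal O\neq\{0\}$. By Lemma \ref{commute} we may also assume that $\tau$ commutes with $\theta$ and equals $-1$ on a maximal abelian subspace $\ft$ of $\fk$. Let $(H,E,F)$ be as in Theorem \ref{sek}(1). After a conjugation by $K^\circ$ we have $H\in i\ft$.

The antilinear involution $j:=\sigma\tau$ of $\fg_\C$ commutes with $\theta$ and fixes $H$. Hence it preserves
$$\fp_2\,:=\,\{Y\in\fp_\C\,\mid\,[H,Y]=2Y\}.$$
Let $L$ be the connected centralizer of $H$ in $K_\C$. The representation theory of $\mathfrak{sl}_2$ gives $[{\rm Lie}\,L,E]=\fp_2$, so the orbit $LE$ is Zariski open in $\fp_2$. The fixed points of $j$ are Zariski dense in $\fp_2$. Thus there is $l\in L$ such that $j$ fixes $lE$. As a triple is determined by its first two members, the whole normal triple $(H,lE,lF)$ lies in the real form $\fg':=(\fg_\C)^j$.

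The compact conjugation $\sigma\theta$ commutes with $j$, so it restricts to a Cartan involution $\theta'$ of $\fg'$. Theorem \ref{sek}(2) yields a normal triple $(H',E',F')$ in $\fg'$ with $E'\in K_\C E$ and $\sigma\theta E'=-F'$. This triple is adapted. Therefore $\mathcal O$ meets the algebra $\fs\simeq\mathfrak{sl}_2(\R)$ in which its span intersects $\fg$.

Since $j$ fixes the triple, we have $\tau H'=-H'$, $\tau E'=F'$ and $\tau F'=E'$. Hence $\fg^{-\tau}$ contains both of the elements
$$\pm\, i\,(H'+E'-F').$$
They represent the two non-zero nilpotent orbits in $\fs$, so one of them lies in $\mathcal O$.
\end{proof}

\begin{theorem}\label{orbit}
Let $\tau$ be a Chevalley involution of a real reductive Lie algebra $\fg$. Then every $\Int(\fg)$-orbit in $\fg$ meets $\fg^{-\tau}$.
\end{theorem}

\begin{proof}
Let $X=X_s+X_n$ be the Jordan decomposition of an element, and let $\fz$ be the centralizer of $X_s$. A fundamental Cartan subalgebra $\fh$ of $\fz$ is a Cartan subalgebra of $\fg$ containing $X_s$. By Lemma \ref{cartan} we may assume that $\fh\subset\fg^{-\tau}$. Then $\tau X_s=-X_s$, and $\tau$ restricts to a Chevalley involution of $\fz$. By Proposition \ref{nilpotent}, the group generated by $\exp(\ad\fz)$ moves $X_n$ into $\fz^{-\tau}$, and this group fixes $X_s$.
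\end{proof}

\begin{theorem}\label{class}
Let $\mathbf H$ be a connected reductive group over $\R$ with a Chevalley involution $\tau$. Every element of $\mathbf H(\R)$ is conjugate under $\mathbf H(\R)^\circ$ to an element $y$ with $\tau(y)=y^{-1}$.
\end{theorem}

\begin{proof}
Write the Jordan decomposition of the element as $s\exp N$, and let $\mathbf Z$ be the connected centralizer of $s$. As $s$ is central in $\mathbf Z$, it lies in a maximal torus $\mathbf T\subset\mathbf Z$ whose real Lie algebra is fundamental in $\fz$. By Lemma \ref{cartan} we may assume that $\tau$ acts on $\mathbf T$ by inversion. Then $\tau(s)=s^{-1}$, and $\tau$ restricts to a Chevalley involution of $\fz$. Now apply Proposition \ref{nilpotent} to $N\in\fz$.
\end{proof}

\begin{corollary}\label{all}
Let $\mathbf T$ be a fundamental maximal torus of $\mathbf H$. All elements of $\mathbf H(\R)$ are real if and only if some $n\in\mathbf H(\R)$ inverts $\mathbf T$. In this case they are all strongly real if and only if $n^2=1$.
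\end{corollary}

\begin{proof}
Some $t\in\mathbf T(\R)$ generates a Zariski dense subgroup of $\mathbf T$, and whatever inverts $t$ inverts $\mathbf T$. If $n$ is one such element, the others lie in $n\mathbf T$ and have the same square. So the conditions are necessary. Conversely, conjugation by $n$ is a Chevalley involution, and Theorem \ref{class} says that every element is inverted by a conjugate of $n$.
\end{proof}

\section{Automorphisms and isometries as products of two involutions}\label{sec-aut}

\subsection{Some preparatory results}
In this section $\fg$ is real semisimple and $\GG$ is its adjoint group.

\begin{definition}
A relatively compact abelian subgroup $A\subset\Aut(\fg)$ is \emph{admissible} if some involution $\tau\in\Aut(\fg)$ inverts $A$ and restricts to a Chevalley involution of $\fg^A$.
\end{definition}

\begin{lemma}\label{reduction}
Let $x\in\Aut(\fg)$ have elliptic part $k$, and let $z$ be an elliptic automorphism commuting with $x$. If $A=\langle k,z\rangle$ is admissible, with involution $\tau$, then some $\Int(\fg)$-conjugate of $\tau$ inverts both $x$ and $z$.
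\end{lemma}

\begin{proof}
Write $x=k\exp(\ad X)$. By \eqref{jordan}, $X\in\fg^A$. By Theorem \ref{orbit} there is an element $h$ of the group generated by $\exp(\ad\fg^A)$ with $\tau hX=-hX$. As $h$ centralizes $A$, the involution $h^{-1}\tau h$ inverts $A$ and sends $X$ to $-X$.
\end{proof}

\begin{proposition}\label{classical}
Let $\fg$ be absolutely simple of classical type, and let $k,z$ be commuting elliptic automorphisms with $k,z^2\in\GG(\R)$. If the type is $A_n$ with $n\geq2$, assume that $z\notin\GG(\R)$. Then $A=\langle k,z\rangle$ is admissible.
\end{proposition}

\begin{proof}
Choose $\theta$ commuting with $A$, and a $\theta$-stable fundamental Cartan subalgebra $\fs$ of $\fg^A$. It suffices to find an involution $\tau\in\Aut(\fu)$ which equals $-1$ on $\fs_\C\cap\fu$ and inverts a set of generators of the abelian group $\langle k,z,\theta\rangle$. Indeed, such a $\tau$ commutes with $\theta$, and so it lies in $K$. We realize $\fu$ by matrices, put $S:=\exp(\fs_\C\cap\fu)$, and take $\tau=\Ad c$, with $c$ given by Lemma \ref{matrix} for the following pairs $(A_j,u_j)$.

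\emph{The case $\fu=\mathfrak{so}(N)$.} We can lift $k,z,\theta$ to elements $\kappa,\zeta,\vartheta$ of ${\rm O}(N)$. For $N=8$ this holds for a suitable choice of the vector representation, because the images of $z$ and $\theta$ in $\Out(\fu)=S_3$ lie in one subgroup of order two. The lifts commute up to sign, and $\vartheta^2=\pm1$. The group $S$ is centralized by $\kappa$ and $\zeta$, and normalized by $\vartheta$.

If $\kappa\zeta=\zeta\kappa$, use the single pair $(\langle-1,\kappa,\zeta,S\rangle,\,\vartheta)$. If $\kappa\zeta=-\zeta\kappa$, one of the elements $u=\vartheta\kappa^a\zeta^b$ with $a,b\in\{0,1\}$ commutes with both $\kappa$ and $\zeta$. It normalizes $S$, and $u^2$ centralizes $S$. Use the two pairs
$$(\langle-1,\kappa,\zeta^2\rangle,\,\zeta)\qquad\text{and}\qquad(\langle S,u^2\rangle,\,u).$$

\emph{The case $\fu=\mathfrak{sp}(N)$}, which includes type $A_1$. Regard ${\rm Sp}(N)$ as the centralizer in ${\rm O}(4N)$ of two anticommuting complex structures $I,J$. Lift $k,z,\theta$ to ${\rm Sp}(N)$, and use the same pairs as before together with $(\langle I\rangle,J)$. Then $c$ inverts $I$ and $J$, so it normalizes $\fu$.

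\emph{The case $\fu=\mathfrak{su}(N)$, $N\geq3$.} Here $z=\Ad\zeta$ with $\zeta$ antiunitary. Let $\kappa$ be a unitary lift of $k$, and let $u$ be a unitary lift of whichever of $\theta$ and $\theta z$ is inner. Conjugation by $\zeta$ multiplies $\kappa$ and $u$ by scalars. As $\zeta$ is antilinear, we can rescale $\kappa$ and $u$ so that they commute with $\zeta$. Their commutator is then a scalar commuting with $\zeta$, hence $\pm1$. Likewise $u^2$ is $\pm1$ or $\pm\zeta^2$. In ${\rm O}(2N)$ use the two pairs
$$(\langle i,\zeta^2\rangle,\,\zeta)\qquad\text{and}\qquad(\langle-1,\kappa,u^2,S\rangle,\,u).$$
The involution $c$ inverts the scalar $i$. So it is antiunitary and normalizes $\fu$.
\end{proof}

\begin{proposition}\label{cyclic}
If $\fg$ is simple and $k\in\Aut(\fg)$ is elliptic, then $\langle k\rangle$ is admissible.
\end{proposition}

\begin{proof}
Choose $\theta$ commuting with $k$. First let $\fg=\fk\oplus i\fk$ be complex. Then $K=\Aut(\fk)\times\langle\theta\rangle$, so $k$ is $k_0$ or $k_0\theta$ with $k_0\in\Aut(\fk)$. Apply Lemma \ref{compact}(1) to $k_0$, and extend $\tau$ complex linearly. It inverts $k$. The centralizer of $\fs$ in $\fg^k$ is a fundamental Cartan subalgebra. It is contained in the complexification of $\fc^{k_0^2}$, on which $\tau=-1$.

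Now let $\fg$ be absolutely simple. Suppose that $k\in\GG(\R)$. A fundamental Cartan subalgebra $\fs$ of $\fg^k$ is then a Cartan subalgebra of $\fg$, and $k\in\exp(\ad\fs_\C)$. By Lemma \ref{cartan} some involution equals $-1$ on $\fs$, and it inverts $k$.

Suppose that $k\notin\GG(\R)$. If $\fg$ is classical and $k^2\in\GG(\R)$, apply Proposition \ref{classical} to the pair $(1,k)$. Otherwise we are in the situation of Lemma \ref{compact}(2). The image of $k$ in $\Out(\fu)$ generates its own centralizer, so some $\theta k^j$ is inner. It lies in the compact connected group $\Int(\fu)^k$, and hence in a maximal torus of this group, say with Lie algebra $\fs$. Then $\theta$ fixes $\fs$ pointwise, so $\fs$ is a fundamental Cartan subalgebra of $\fg^k$. The involution of Lemma \ref{compact}(1) inverts $k$ and $\theta k^j$. Therefore it commutes with $\theta$, and it has the required properties.
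\end{proof}

\subsection{Automorphisms of semisimple Lie algebras}

\begin{lemma}\label{wreath}
If all elements of a group $H$ are strongly real, then so are all elements of the wreath product $H\wr S_n$.
\end{lemma}

\begin{proof}
It suffices to treat an element lying over an $n$-cycle. Its conjugacy class is determined by that of its cycle product $x\in H$. Let $\Delta=\langle t,r\mid r^2=(rt)^2=1\rangle$, and let $\Delta'=\langle t^n,r\rangle$, a subgroup of index $n$. As $x$ is strongly real, there is a homomorphism $\Delta'\to H$ with $t^n\mapsto x$. The induced homomorphism $\Delta\to H\wr S_n$ sends $t$ to an element over an $n$-cycle with cycle product $x$. The image of $r$ is an involution inverting it.
\end{proof}

\begin{theorem}\label{aut}
Every automorphism of a real semisimple Lie algebra is a product of two involutive automorphisms.
\end{theorem}

\begin{proof}
For a simple algebra, combine Proposition \ref{cyclic} with Lemma \ref{reduction} for $z=1$. In general the automorphism group is a product of groups $\Aut(\fg_i)\wr S_{n_i}$ with $\fg_i$ simple, and Lemma \ref{wreath} applies.
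\end{proof}

\subsection{Isometries of symmetric spaces}

\begin{theorem}\label{isom}
Every isometry of a simply connected Riemannian symmetric space $M$ is a product of two involutive isometries.
\end{theorem}

\begin{proof}
By the de Rham decomposition we may assume that $M$ is Euclidean, of non-compact type, or of compact type. A Euclidean isometry is, for a suitable origin, the translation by a vector $Y$ composed with an orthogonal map $k$ fixing $Y$. It is inverted by an orthogonal involution which sends $Y$ to $-Y$ and inverts $k$ on $Y^\perp$.

If $M$ has non-compact type, group its irreducible factors into isometry classes. Then $\Isom(M)$ is a product of groups $\Aut(\fg_i)\wr S_{n_i}$, and we conclude by Theorem \ref{aut} and Lemma \ref{wreath}.

Let $M$ have compact type, and let $x\in\Isom(M)$. Choose $o\in M$ minimizing $d(o,xo)$, and a shortest geodesic $\gamma\colon[0,1]\to M$ from $o$ to $xo$. The midpoint of $\gamma$ is not displaced less than $o$, so $x\gamma$ continues $\gamma$ without a corner. Put $Y=\gamma'(0)$, and let $T_Y$ be the transvection along $\gamma$. Then $x=T_Yk$, where $k$ fixes $o$ and $Y$.

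As $M$ is simply connected, the stabilizer $K_o$ of $o$ is the group of orthogonal maps of $T_oM$ that preserve the curvature tensor. Hence it is also the stabilizer of a point in the non-compact dual $M^*$. In $\Isom(M^*)=K_o\exp\fp$ consider $x^*=\exp(Y)k$. By the non-compact case and \eqref{jordan}, some involution $a=\tau\exp P$, with $\tau\in K_o$ and $P\in\fp$, inverts $k$ and sends $Y$ to $-Y$. So does $\theta a\theta=\tau\exp(-P)$. Thus $\exp(2P)$, and with it $\exp P$, centralizes $k$ and $Y$. It follows that $\tau$ inverts $k$ and $\tau Y=-Y$. Comparing the Cartan decompositions of $a$ and $a^{-1}$ gives $\tau^2=1$. As an isometry of $M$, the involution $\tau$ inverts the commuting elements $T_Y$ and $k$, and hence inverts $x$.
\end{proof}

\section{Real elements in adjoint groups}\label{sec-real}

\subsection{Subgroups of index two}
Let $\fg$ be simple, with adjoint group $\GG$. Let $\mathcal A$ be $\Aut(\fg)$ if $\fg$ is absolutely simple, and the group of complex linear automorphisms if $\fg$ is complex. Fix a Chevalley involution $C\in\mathcal A$ and a group $G$ with $\Int(\fg)\subset G\subset\GG(\R)$.

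By Theorem \ref{class}, each $x\in G$ is inverted by an $\Int(\fg)$-conjugate $C_x$ of $C$. In particular,
\begin{equation}\label{inner}
\text{if $C\in G$, then all elements of $G$ are strongly real.}
\end{equation}
If $x$ is also inverted by $n\in G$, then $C_xn$ commutes with $x$. Taking its elliptic part, we see that
\begin{equation}\label{zed}
\text{a real element of $G$ commutes with an elliptic element $z\in CG$.}
\end{equation}

We need the following facts on component groups; see the tables in \cite{Gu}. If $[\mathcal A:\Int(\fg)]>2$, then $\fg$ is isomorphic to
\begin{equation}\label{list}
\mathfrak{sl}_{2m}(\R),\quad\mathfrak{su}(m,m),\quad\mathfrak{so}(p,q)\quad\text{or}\quad\mathfrak{so}_8(\C).
\end{equation}
In types $G_2$, $F_4$, $E_7$ and $E_8$, the group $\mathcal A$ is connected except for $E_{7(7)}$ and $E_{7(-25)}$. For these two algebras it has two components, and $\pi_1(K^\circ)$ is cyclic, namely $\Z/4$ and $\Z$ respectively.

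\begin{proposition}\label{index}
If $[\mathcal A:G]\leq2$, then every real element of $G$ is strongly real.
\end{proposition}

\begin{proof}
By \eqref{inner} we may assume that $C\notin G$. Let $x\in G$ be real, with elliptic part $k$, and let $z$ be as in \eqref{zed}. It suffices to find an involution $\tau\in\mathcal A$ inverting $x$ and $z$. Indeed, $\tau$ and $\tau z$ are then involutions inverting $x$, and one of them lies in $G$. Note that $z\notin\GG(\R)$ whenever $-1$ is not in the Weyl group, because $C\notin\GG(\R)$ in that case.

\emph{Classical types.} If $\fg$ is absolutely simple, use Proposition \ref{classical} and Lemma \ref{reduction}. If $\fg$ is complex, apply Proposition \ref{classical} to a compact form preserved by $k$ and $z$, extend the involution complex linearly, and use Lemma \ref{reduction}.

\emph{Type $E_6$.} By Proposition \ref{cyclic} and its proof, some involution $\tau\in\mathcal A$ inverts $z$ and restricts to a Chevalley involution of $\fg^z$. The reductive group $\mathbf H=\GG^z$ is connected by Lemma \ref{compact}(2), and $x\in\mathbf H(\R)$. By Theorem \ref{class}, a conjugate of $\tau$ under $\mathbf H(\R)^\circ$ inverts $x$. It still inverts $z$.

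\emph{Type $E_7$.} Here $\fg$ is $E_{7(7)}$ or $E_{7(-25)}$, and $G=\Int(\fg)$. Choose $\theta$ with $k\in K^\circ$ and $z\in K\setminus K^\circ$. We claim that
\begin{equation}\label{e7}
(K^\circ)^z\,=\,(K^z)^\circ\,\cup\,\theta\,(K^z)^\circ .
\end{equation}
The fixed point group of $z$ in the universal cover of $K^\circ$ is connected. Hence $u\mapsto z(\widetilde u)\widetilde u^{-1}$, where $\widetilde u$ is a lift of $u$, embeds the component group of $(K^\circ)^z$ into $\pi_1(K^\circ)/(z-1)\pi_1(K^\circ)$. By Lemma \ref{commute}, the component $zK^\circ$ contains a conjugate of $C$ which inverts a maximal torus of $K^\circ$. So $z$ acts as $-1$ on the cyclic group $\pi_1(K^\circ)$, and $(K^\circ)^z$ has at most two components.

In type $E_7$ the group $U=\Aut(\fu)$ is connected. Thus $\theta$ lies in a torus of $U$, and $\theta\in(K^\circ)^z$. Suppose that $\theta\in(K^z)^\circ$. Then $z$ centralizes a torus containing $\theta$. The centralizer of this torus in $U$ is connected and contained in $K$, which contradicts $z\notin K^\circ$. This proves \eqref{e7}.

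By \eqref{e7} there is a maximal abelian subspace $\ft\subset\fk^z$ with $k\in\langle\theta\rangle\exp(\ad\ft)$. The centralizer $\fs$ of $\ft$ in $\fg^z$ is a $\theta$-stable Cartan subalgebra of $\fg$, and $z\in\exp(\ad\fs_\C)$. By Lemmas \ref{cartan} and \ref{commute}, some involution $\tau\in K$ equals $-1$ on $\fs$. It inverts $z$ and $k$. For $A=\langle k,z\rangle$, the space $\ft$ is maximal abelian in $\fk^A$, and its centralizer in $\fg^A$ lies in $\fs$. Thus $A$ is admissible, and Lemma \ref{reduction} completes the proof.
\end{proof}

\begin{theorem}\label{algebraic}
Let $\GG$ be an adjoint semisimple group over $\R$. Every real element of $\GG(\R)$ is strongly real. If $-1$ lies in the Weyl group of $\GG(\C)$, every element of $\GG(\R)$ is strongly real.
\end{theorem}

\begin{proof}
We may assume that $\fg$ is simple. If $-1$ lies in the Weyl group, then $C\in\GG(\R)$ and \eqref{inner} applies. Otherwise the type is $A_n$, $D_{2n+1}$ or $E_6$, so $[\mathcal A:\GG(\R)]=2$ and Proposition \ref{index} applies.
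\end{proof}

For $X\in\fg$ and small $t>0$, the operator $t\ad X$ is the principal logarithm of $\exp(t\ad X)$. Hence, for $a\in\Aut(\fg)$,
\begin{equation}\label{log}
aX=-X\quad\Longleftrightarrow\quad a\ \text{ inverts }\ \exp(t\ad X).
\end{equation}
We now turn to the groups $\Int(\fg)$ for the algebras in \eqref{list}.

\subsection{Real elements in ${\rm PU}(p,q)$}
For $q=1$ the following is due to Gongopadhyay and Parker \cite{GP}.

\begin{theorem}\label{su}
Every real element of ${\rm PU}(p,q)$ is strongly real.
\end{theorem}

\begin{proof}
By Proposition \ref{index} we may assume that $p+q\geq3$. Take for $C$ the entrywise complex conjugation. Let $x$ be real and $z$ as in \eqref{zed}. After a conjugation, $z$ and the elliptic part of $x$ commute with $\theta=\Ad I_{p,q}$, where $I_{p,q}$ is the diagonal matrix of the Hermitian form. Since $z\in C\,{\rm PU}(p,q)$, we have $z=\Ad\zeta$ for an antiunitary map $\zeta$ commuting with $I_{p,q}$.

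In the proof of Proposition \ref{classical} we can therefore take $u=I_{p,q}$. The resulting antiunitary involution $c$ commutes with $u$. Hence $c\zeta\in{\rm U}(p)\times{\rm U}(q)$, that is, $\tau z\in{\rm PU}(p,q)$. This remains true when $\tau$ is replaced by the conjugate given by Lemma \ref{reduction}, and then $\tau z$ is an involution inverting $x$.
\end{proof}

\subsection{Real elements in $\Int(\mathfrak{so}(p,q))$}
We will use two theorems of Wonenburger \cite{Wo}. Every isometry of a non-degenerate real quadratic space is inverted by an involutive isometry. Every real matrix similar to its inverse is inverted by an involutive real matrix.

\begin{lemma}\label{minus}
Let $L$ be ${\rm GL}(V)$ for a real vector space $V$, or ${\rm O}(V)$ for a non-degenerate real quadratic space $V$. If $x\in L$ is conjugate in $L$ to $-x^{-1}$, then $axa^{-1}=-x^{-1}$ for some $a\in L^\circ$ with $a^2=-1$.
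\end{lemma}

\begin{proof}
Let $nxn^{-1}=-x^{-1}$, and write $x=k\exp X$. Then $nkn^{-1}=-k^{-1}$ and $nXn^{-1}=-X$. Decompose $V=V_+\oplus V_0\oplus V_-$ according to the signs of the eigenvalues of $k+k^{-1}$. The summands are $x$-stable, and they are mutually orthogonal if $L={\rm O}(V)$. The map $n$ interchanges $V_+$ and $V_-$. Put $a=n$ on $V_+$ and $a=-n^{-1}$ on $V_-$.

On $V_0$ the map $k$ is a complex structure commuting with $n$ and $X$. Its centralizer there is a group ${\rm GL}_r(\C)$ or ${\rm U}(r,s)$, and $X|_{V_0}$ has complex trace zero. By Theorems \ref{algebraic} and \ref{su} together with \eqref{log}, this group contains an element which anticommutes with $X$ and has a scalar square. Rescale it to have square $-1$, and let this be $a$ on $V_0$.

Then $a\in L$ satisfies $a^2=-1$ and $axa^{-1}=-x^{-1}$. Moreover $a$ belongs to the Lie algebra of $L$, and $a=\exp(\pi a/2)\in L^\circ$.
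\end{proof}

\begin{theorem}\label{so}
For $p+q\geq3$, every real element of $\Int(\mathfrak{so}(p,q))$ is strongly real.
\end{theorem}

\begin{proof}
Let $V=\R^{p,q}$, and let $x,n\in{\rm O}(V)^\circ$ satisfy $nxn^{-1}=\pm x^{-1}$. By Lemma \ref{minus} we may assume that $n$ inverts $x$.

The centralizer in ${\rm O}(V)$ of the semisimple part of $x$ is a product of groups ${\rm O}(r,s)$, ${\rm U}(r,s)$, ${\rm GL}_r(\R)$ and ${\rm GL}_r(\C)$. The centralizer $Z$ of $x$ is the semidirect product of a connected unipotent group with the centralizer, in this product, of an $\mathfrak{sl}_2$-triple for the unipotent part. The latter centralizer is a product of groups of the same four kinds and of real symplectic groups; see \cite[Part~IV]{SS} and \cite[\S4.1]{BCM}. Taking diagonal sign matrices in the factors ${\rm O}(r,s)$ and ${\rm GL}_r(\R)$, we obtain an elementary abelian $2$-group $D\subset Z$ which meets every component of $Z$.

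The common eigenspaces of $D$ are $x$-stable and mutually orthogonal. Applying Wonenburger's theorem to each of them gives an involution $a\in{\rm O}(V)$ which inverts $x$ and commutes with $D$. As $na\in Z$, we have $n\in Z^\circ da$ for some $d\in D$. Then $da$ is an involution in ${\rm O}(V)^\circ$ inverting $x$.
\end{proof}

\subsection{Real elements in ${\rm PSL}_{2m}(\R)$}
Jordan blocks are taken over $\C$ in what follows.

\begin{theorem}\label{sl}
The image of $x\in{\rm SL}_{2m}(\R)$ in ${\rm PSL}_{2m}(\R)$ is real but not strongly real if and only if $m$ is odd and the following hold:
\begin{enumerate}
\item $x$ is similar to $x^{-1}$, but not to $-x^{-1}$;
\item $x$ has a Jordan block of odd size with a real eigenvalue, but has no block of odd size with eigenvalue $\pm1$;
\item some Jordan block with an eigenvalue of modulus one has odd multiplicity.
\end{enumerate}
Such elements exist exactly when $m$ is odd and $m\geq3$.
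\end{theorem}

\begin{proof}
If $x$ is similar to $-x^{-1}$, its image is strongly real by Lemma \ref{minus}. If it is similar to neither of $\pm x^{-1}$, its image is not real. So assume (1). The image is then strongly real if and only if $x$ is inverted by some $a\in{\rm SL}_{2m}(\R)$ with $a^2=\pm1$.

We first show that $a^2=-1$ is possible if and only if (3) fails. Given such an $a$, compose it with complex conjugation. For $|\lambda|=1$ and $N=x-\lambda$, this composite induces an antilinear map with square $-1$ on
$$\ker N^d\big/(\ker N^{d-1}+N\ker N^{d+1}).$$
So the dimension of this space, which is the multiplicity of the block of size $d$ and eigenvalue $\lambda$, is even. Conversely, suppose that (3) fails. The part of $x$ with eigenvalues of modulus one has the form $x_1\oplus x_1$, where $x_1$ is inverted by an involution $a_1$. There we take $a=\left(\begin{smallmatrix}0&-a_1\\a_1&0\end{smallmatrix}\right)$. If $n$ inverts $x$, we take $a=n$ and $a=-n^{-1}$ on the parts with eigenvalues of modulus greater and less than one respectively. Then $a^2=-1$, which forces $\det a=1$.

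Next consider involutions. If $x$ has a block of odd size with eigenvalue $\pm1$, apply Wonenburger's theorem separately to this block and to an invariant complement. Changing the sign on the block if necessary, we get an involution of determinant one. Suppose that there is no such block. An involution $a$ inverting $x$ anticommutes with $y=x-x^{-1}$. So it has trace zero on the summand where $y$ is invertible. The summand where $y$ is nilpotent has a Jordan basis for $y$ consisting of eigenvectors of $a$. The signs alternate along each chain, and all the chains have even length. Thus $a$ has trace zero, and $\det a=(-1)^m$.

Consequently the image of $x$ fails to be strongly real exactly when $m$ is odd, (3) holds, and there is no block of odd size with eigenvalue $\pm1$. In this situation $x$ is inverted by an involution of determinant $-1$. So its image is real if and only if the centralizer of $x$ contains an element of negative determinant. The reductive part of this centralizer is a product of groups ${\rm GL}_r(\C)$ and ${\rm GL}_r(\R)$. On the factor ${\rm GL}_r(\R)$ belonging to a real eigenvalue and to blocks of size $d$, the determinant of $\R^{2m}$ restricts to $\det^d$. This gives condition (2).

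For $m=1$, conditions (2) and (3) are incompatible. For odd $m\geq3$, all three are satisfied by the direct sum of ${\rm diag}(2,1/2)$ and $m-1$ plane rotations through distinct angles in $(0,\pi)$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{connected}
Let $G$ be a connected simple Lie group with trivial center. Every real element of $G$ is strongly real if and only if $G$ is not isomorphic to ${\rm PSL}_{4m+2}(\R)$ for any $m\geq1$.
\end{theorem}

\begin{proof}
We have $G=\Int(\fg)$. If $\fg$ is not in the list \eqref{list}, apply Proposition \ref{index}. For $\mathfrak{so}_8(\C)$ use Theorem \ref{algebraic}. The other algebras in the list are covered by Theorems \ref{su}, \ref{so} and \ref{sl}.
\end{proof}

A connected semisimple Lie group with trivial center is a direct product of simple ones, so Theorem \ref{connected} settles that case as well. It also decides the infinitesimal form of the problem, introduced in \cite{GM}, for all the groups $\Int(\fg)$.

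\begin{corollary}
For a real semisimple Lie algebra $\fg$, the following are equivalent:
\begin{enumerate}
\item whenever $X$ and $-X$ lie in one $\Int(\fg)$-orbit, some involution in $\Int(\fg)$ interchanges them;
\item no ideal of $\fg$ is isomorphic to $\mathfrak{sl}_{4m+2}(\R)$ with $m\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem \ref{connected} and \eqref{log}. In $\mathfrak{sl}_{4m+2}(\R)$, let $X$ have the eigenvalues $\pm1,\pm i,\pm2i,\dots,\pm2mi$. For small $t>0$, the matrix $\exp(tX)$ satisfies the conditions of Theorem \ref{sl}, so (1) fails.
\end{proof}

\appendix
\section{Simultaneous inversion of orthogonal matrices}

The lemma below is proved by the familiar device of choosing a basis in which given unitary matrices are symmetric.

\begin{lemma}\label{matrix}
Let $V$ be a Euclidean space. For $1\leq j\leq r$, let $A_j\subset{\rm O}(V)$ be an abelian subgroup, and let $u_j\in{\rm O}(V)$ normalize $A_j$ and satisfy $u_j^2\in A_j$. Assume that the groups $B_j=\langle A_j,u_j\rangle$ centralize one another. Then some involution $c\in{\rm O}(V)$ inverts all the $A_j$ and all the $u_j$.
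\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible under $B_1\times\cdots\times B_r$. An irreducible constituent $W$ of $V_\C$ is a tensor product of irreducible unitary representations $W_j$ of the $B_j$.

Let $e\in W_j$ be a common unit eigenvector for $A_j$. Then $e$ and $u_je$ span $W_j$. If $\dim W_j=2$, the group $A_j$ cannot act by scalars, so these two vectors belong to different characters and are orthogonal. Write $u_j^2e=\lambda^2e$. In the orthonormal basis $e,\ \lambda^{-1}u_je$, the group $A_j$ is diagonal and $u_j$ has the matrix $\left(\begin{smallmatrix}0&\lambda\\\lambda&0\end{smallmatrix}\right)$. Hence $W$ has an orthonormal basis in which all the given elements are symmetric unitary matrices. Complex conjugation in this basis is an antiunitary involution $c_0$ which inverts them.

If $V_\C$ is reducible, then $V$ is isometrically isomorphic to the real representation underlying $W$, and we take $c=c_0$. Otherwise $W=V_\C$. Let $\sigma$ be the conjugation with respect to $V$. Then $\sigma c_0\sigma$ inverts the same elements as $c_0$, so Schur's lemma gives $\sigma c_0\sigma=\mu^2c_0$ with $|\mu|=1$. The antiunitary involution $\mu c_0$ commutes with $\sigma$, and its restriction to $V$ is the required $c$.
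\end{proof}

\end{document}
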